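\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dx}{\partial_x}
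\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}
\newcommand{\su}{s_{\mathrm u}}
\newcommand{\se}{s_{\mathrm e}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp global well-posedness for a modulated KdV system]{Sharp global well-posedness for a coupled modulated Korteweg-de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Majda--Biello system on the circle, with its dispersion modulated by a $(\rho,\g)$-irregular path. Arthur, Greco and Tsugawa proved local well-posedness in $H^s$ for $s>1-\rho(1-\nu_c)$, where $\nu_c<1$ is a Diophantine index of the coupling, and global well-posedness in part of that range. For $\rho>1-\frac\g2$ we prove global well-posedness in the whole range. For almost every coupling the resulting threshold is $1-\rho$, and it is optimal: below it, we construct a $(\rho,\g)$-irregular modulation and two solutions with the same data. We also construct global solutions in negative Sobolev spaces without any Diophantine condition, and prove well-posedness for a residual set of couplings of Liouville type.
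\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the modulated Majda--Biello system on $\T=\R/(2\pi\Z)$:
\begin{equation}\label{MB}
\begin{cases}
\dt u+\dx^3u\cdot\dt w=\frac12\dx v^2,\\
\dt v+\al\dx^3v\cdot\dt w=\dx(uv).
\end{cases}
\end{equation}
The unknowns are real-valued, and the modulation $w:\R_+\to\R$ is continuous with $w(0)=0$. The data lie in $\HH^s:=H^s_0(\T)\times H^s(\T)$, where the subscript indicates mean zero. Throughout the paper,
\[
\al\in(0,4)\setminus\{1\},\qquad \tfrac12<\g<1,\qquad \rho>\tfrac12 .
\]

\subsection{Background}

For $w(t)=t$, the system is a model of Majda and Biello \cite{MB} for interacting Rossby waves. Oh \cite{Oh1,Oh2} found that its Cauchy theory depends on the arithmetic of
\[
c:=\tfrac12-\tfrac16\sqrt{12\al^{-1}-3}.
\]
Let $\|x\|_\Z$ be the distance from $x$ to $\Z$. We say that $c$ is \emph{of type} $\nu\ge0$ if $\|cn\|_\Z\ges n^{-1-\nu}$ for all $n\in\N$, and we let $\nu_c\in[0,\infty]$ be the infimum of such $\nu$. For almost every $\al$ one has $\nu_c=0$. In that case the unmodulated system is locally well-posed for $s>\frac12$ by \cite{Oh1}, and Wang and Yang \cite{WY} recently proved that these solutions are global.

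An irregular modulation lowers this threshold. The following notion is due to Catellier and Gubinelli \cite{CG16}.

\begin{definition}
Set $\Phi_{t,r}(\ld)=\int_r^te^{\ii\ld w(t')}dt'$. The path $w$ is \emph{$(\rho,\g)$-irregular} if, for every $T>0$,
\[
\|\Phi\|_T:=\sup_{\ld\in\R}\ \sup_{0\le r<t\le T}\jb{\ld}^\rho\frac{|\Phi_{t,r}(\ld)|}{|t-r|^\g}<\infty .
\]
For $T\ge1$ we put $A_T:=T(1+\|\Phi\|_T)$.
\end{definition}

By \cite{CG16}, a fractional Brownian motion of Hurst index $H$ is almost surely $(\rho,\g)$-irregular for each $\rho<\frac1{2H}$ and some $\g>\frac12$. The Young integral approach to modulated dispersive equations was developed in \cite{CG1,CGLLO}; see \cite{Rob,GLLO} for other approaches. For the scalar modulated KdV equation, global solutions in arbitrarily negative Sobolev spaces were obtained in \cite{GGLO}. To our knowledge, the best result for \eqref{MB} is the following. We write
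\[
s_\nu:=1-\rho(1-\nu).
\]

\begin{theorem}[Arthur, Greco and Tsugawa \cite{AGT}]\label{THM:old}
Let $w$ be $(\rho,\g)$-irregular, $\nu_c<\nu<1$ and $s\ge s_\nu$. Then \eqref{MB} is locally well-posed in $\HH^s$. It is globally well-posed if, in addition, $s\ge0$ or
\begin{equation}\label{old}
s>\max\Big(\g s_\nu,\ \frac{2(2\g-1)s_\nu-3(1-\g)^2}{2(-\g^2+3\g-1)}\Big).
\end{equation}
\end{theorem}

Whenever $s_\nu<0$, there is a gap between the local and the global ranges. The gap can be large: as $\g\downarrow\frac12$, the second entry in \eqref{old} tends to $-\frac32$, whatever the value of $\rho$. The theorem also leaves open what happens below $s_\nu$. For $\nu_c\ge1$, the method of \cite{AGT} requires $s\ge1$.

\subsection{Main results}

Let $z=(e^{w\dx^3}u,e^{\al w\dx^3}v)$, and let $a_n$, $b_k$ be the Fourier coefficients of its two components. Set
\[
\Gamma=\{\xi=(n,k,l)\in\Z^3:n+k+l=0,\ n\ne0\},\qquad \Xi(\xi)=n^3+\al k^3+\al l^3,
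\]
and $|\xi|=\max(|n|,|k|,|l|)$. Then \eqref{MB} becomes
\begin{equation}\label{ode}
\dot a_{-n}=-\frac{\ii n}2\sum_{k,l:\,\xi\in\Gamma}e^{\ii\Xi w}b_kb_l,\qquad
\dot b_{-k}=-\ii k\sum_{n,l:\,\xi\in\Gamma}e^{\ii\Xi w}a_nb_l .
\end{equation}
We denote by $F_S(z)$ the right-hand side restricted to $\xi\in S$. For dyadic $K$, the Galerkin system $\dot z=F_{\{|\xi|\le K\}}(z)$ moves finitely many modes and conserves their $\ell^2$ norm. Its solutions are therefore global.

\begin{definition}\label{DEF:sol}
A path $z\in C([0,T];\HH^s)$ is a \emph{solution} if, for each $t$ and each Fourier coefficient,
\[
z(t)=z(0)+\lim_{K\to\infty}\int_0^tF_{\{|\xi|\le K\}}(z)\,dt'\qquad(K\text{ dyadic}).
\]
\end{definition}

In the setting of Theorem \ref{THM:old}, the solutions in the H\"older class $\CC^\g([0,T];\HH^s)$ are exactly those of \cite{AGT}; see Subsection \ref{SS:Y}. Our first result closes the gap between the local and global theories.

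\begin{theorem}\label{THM:1}
Let $\rho>1-\frac\g2$ and let $w$ be $(\rho,\g)$-irregular. Suppose that $c$ is of type $\nu\in[0,1)$ and that $s\ge s_\nu$. Then \eqref{MB} is globally well-posed in $\HH^s$. More precisely, for every $z_0\in\HH^s$ and $T\ge1$ there is a unique solution $z\in\CC^\g([0,T];\HH^s)$ with $z(0)=z_0$, and $z_0\mapsto z$ is locally Lipschitz into $C([0,T];\HH^s)$. If $s_\nu<s<0$, then
\begin{equation}\label{poly}
\sup_{0\le t\le T}\|z(t)\|_{\HH^s}\les\big(1+A_T\|z_0\|_{\HH^s}\big)^{\frac{|s|}{s-s_\nu}}\|z_0\|_{\HH^s}.
\end{equation}
\end{theorem}

The next result does not assume $\nu_c<1$. Define
\[
\Lambda_s(n):=\min\Big(n^{1-s},\ \big(n^{1-s}\jb{n^2\|cn\|_\Z}^{-\rho}\big)^{1/\g}\Big),\qquad
R_s(K):=\max_{1\le n\le K}\Lambda_s(n),
\]
and the two exponents
\[
\se:=1-\frac{2\rho+1}{3-\g},\qquad
\su:=\inf\Big\{s:\ \liminf_{K\to\infty}\frac{R_s(K)}{\log K}=0\Big\}.
\]
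The condition $\rho>1-\frac\g2$ says that $\se<0$. Lemma \ref{LEM:index} below shows that
\begin{equation}\label{su}
1-\rho\le\su\le\min\big(1,\,1-\rho(1-\nu_c)\big),
\end{equation}
and that $\su=1-\rho$ for a residual set of $\al$. For $\beta\ge0$, let
\[
Z^{s,\beta}_T:=C([0,T];\HH^s)\cap\CC^\g([0,T];\HH^{s-\g\beta}).
\]

\begin{theorem}\label{THM:2}
Let $\rho>1-\frac\g2$ and let $w$ be $(\rho,\g)$-irregular. Let $s>\se$, and suppose also that $s>-\frac12$ if $\al<1$. Put $\beta=1-\se$.

\smallskip\noindent
\textup{(i) (global existence).} Every $z_0\in\HH^s$ is the initial value of a global solution which belongs to $Z^{s,\beta}_T$ for all $T$. No arithmetic condition on $c$ is needed.

\smallskip\noindent
\textup{(ii) (global well-posedness).} If moreover $s>\su$, the solution is unique in $Z^{s,\beta}_T$. In $C([0,T];\HH^s)$, it depends continuously on $z_0$ and is the limit of the Galerkin solutions.
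\end{theorem}

The exponent $\su$ cannot be lowered, at least when $\nu_c<1$.

\begin{theorem}\label{THM:3}
Let $\nu_c<1$ and $s<\su$. There exist a $(\rho,\g)$-irregular modulation, a time $T>0$, and two distinct solutions in $\CC^\g([0,T];\HH^s)$ with the same initial value.
\end{theorem}

These theorems and Lemma \ref{LEM:index} give the following.

\begin{corollary}\label{COR}
Let $\rho>1-\frac\g2$.

\smallskip\noindent
\textup{(i)} For almost every $\al\in(0,4)$, the system is globally well-posed in $\HH^s$ for every $(\rho,\g)$-irregular $w$ if $s>1-\rho$, and uniqueness fails for some such $w$ if $s<1-\rho$. If $c$ is of type $0$, for example if $\al$ is rational and $c$ is not, then this holds and the endpoint $s=1-\rho$ is globally well-posed too.

\smallskip\noindent
\textup{(ii)} For a residual set of $\al\in(1,4)$, all with $\nu_c=\infty$, the system is globally well-posed in $\HH^s$ for every $(\rho,\g)$-irregular $w$ and every $s>\max(1-\rho,\se)$.
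\end{corollary}

\begin{remark}
The lower bound in (ii) tends to $-\infty$ as $\rho\to\infty$. Thus regularization by noise occurs even for couplings where the bilinear estimate of \cite{AGT} fails for every $s<1$. Indeed, if $\nu_c>1$, there are triples with $|n|\sim|k|\sim|l|\to\infty$ and $\Xi\to0$, and along them $\Phi_{t,0}(\Xi)\to t$ for any $w$.
\end{remark}

\begin{remark}
The assumption $\rho>1-\frac\g2$ holds for all $\rho\ge\frac34$, and in particular whenever $s_\nu\le0$. We prove no well-posedness result for smaller $\rho$, and we do not claim that the bounds $\se$ and $-\frac12$ in Theorem \ref{THM:2} are sharp. For a fractional Brownian motion with $H<\frac23$ and $\nu_c=0$, Theorem \ref{THM:1} gives global well-posedness for $s>1-\frac1{2H}$. Theorem \ref{THM:3} concerns a specially constructed modulation and says nothing about such random paths.
\end{remark}

Let us describe the proofs. The a priori estimate uses the weights of the $I$-method \cite{CKSTT}, as in \cite{CGLLO,GGLO,AGT}. Instead of iterating on a single short time step, we give each frequency its own time scale, an idea taken from \cite{KT,IKT}. The nearly resonant triples are sparse, a fact already used in \cite{Oh1}. This lets us weight $u$ and $v$ differently so that these triples drop out of the energy identity. The cancellation is a form of the Manley--Rowe relations \cite{MR}. Yang \cite{Yang} used two different multipliers for a similar purpose, for the unmodulated system on the line with $\al=4$. Uniqueness comes from balancing a growth factor $e^{CR_s(K)}$ against a truncation error $K^{-\dl}$, in the spirit of Yudovich \cite{Yud}.

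When this balance fails, a perturbation can come down from infinite frequency in finite time through a chain of instabilities. This scenario goes back to Lorenz \cite{Lor}, and Coiculescu and Palasek \cite{CP} used an inverse cascade to prove non-uniqueness for the Navier--Stokes equations. For Theorem \ref{THM:3}, we design $w$ so that the interactions in the chain are switched on one at a time.

\section{Preliminaries}

\subsection{Function spaces}

We write $s_\pm=\max(\pm s,0)$, and $\PP_K$ is the projection onto frequencies of modulus at most $K$. The letters $M,N,L$ denote dyadic integers. For an even weight $m>0$ and a compact interval $J$, set
\[
\|z\|_m^2=\sum_{x\in\Z}m(x)^2(|a_x|^2+|b_x|^2),\qquad
[z]_{m,J}=\sup_{r\ne t\in J}\frac{\|z(t)-z(r)\|_m}{|t-r|^\g},
\]
\[
\tn{z}_{m,J}=\sup_J\|z\|_m+|J|^\g[z]_{m,J}.
\]
The last quantity increases with $J$. We use the same notation with $\HH^s$ or $\ell^2$ in place of $m$. The $\CC^\g$ norm is the sum of the supremum norm and the H\"older seminorm.

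\subsection{The resonance function}

Since $c(1-c)=\frac{\al-1}{3\al}$, on $\Gamma$ we have
\[
\Xi(\xi)=3\al\, n(k+cn)(l+cn).
\]
Here $0<c<\frac12$ if $\al>1$, and $c<0$ if $\al<1$. Put $d(\xi)=\min(|n|,|k+cn|,|l+cn|)$. The numbers $(1-2c)n$, $k+cn$, $l+cn$ have sum zero, so two of them have size $\sim|\xi|$. Hence $|\Xi|\sim|\xi|^2d$.

Fix a large $n_0=n_0(\al)$ and define the \emph{resonant} set and the nonresonant blocks by
\[
\RR=\big\{\xi\in\Gamma:|n|\ge n_0,\ d(\xi)<\tfrac12\big\},\qquad
\NN_M=\{\xi\in\Gamma\setminus\RR:M/2<|\xi|\le M\}.
\]
The moduli of the entries of a resonant triple are within a fixed factor $C_0\ge2$ of one another. Up to exchanging $k$ and $l$, each $n$ is the first entry of at most one resonant triple. Moreover,
\begin{equation}\label{res}
|\Xi|\sim n^2\|cn\|_\Z\ \text{ on }\RR,\qquad
\jb{\Xi}\ges|\xi|^2\jb{d}\ \text{ on }\Gamma\setminus\RR .
\end{equation}

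\subsection{Young integrals}\label{SS:Y}

\begin{lemma}\label{LEM:tri}
Let $S\subset\Gamma$ be finite, and suppose that $\chi:S\to\mathbb C$ satisfies
\begin{equation}\label{chi}
|\chi(\xi)\Phi_{t,r}(\Xi(\xi))|\le\kappa\jb{d(\xi)}^{-\rho}|t-r|^\g\qquad(\xi\in S,\ r,t\in J).
\end{equation}
Then
\[
\Big|\int_J\sum_{S}\chi e^{\ii\Xi w}f^1_nf^2_kf^3_l\,dt\Big|
\les\kappa|J|^\g\sum_{i=1}^3\tn{f^i}_{\ell^2,J}\prod_{j\ne i}\sup_J\|f^j\|_{\ell^2}.
\]
If $S\subset\RR$, the left-hand side is also $\les|J|\sup_S|\chi|\prod_j\sup_J\|f^j\|_{\ell^2}$.
\end{lemma}

\begin{proof}
For fixed $k$ we have $d=\min(|n|,|k+cn|,|k+(1-c)n|)$, so $\sum_n\jb d^{-2\rho}\les1$. By Cauchy--Schwarz,
\[
\sum_\Gamma\jb d^{-\rho}|f^1_nf^2_kf^3_l|
\le\Big(\sum_\Gamma\jb d^{-2\rho}|f^2_k|^2\Big)^{\frac12}\Big(\sum_\Gamma|f^1_nf^3_l|^2\Big)^{\frac12}
\les\prod_j\|f^j\|_{\ell^2}.
\]
This gives the last claim. It also shows that the trilinear form with coefficients $\chi\Phi_{t,r}(\Xi)$ has norm $\les\kappa|t-r|^\g$. Since $2\g>1$, Young's inequality \cite{Young} gives the first claim.
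\end{proof}

Taking one $f^i$ constant in time, we obtain by duality a bound for $\int_JF_S(z)\,dt$ in weighted norms. In that case $|\chi|$ is, up to a constant, the modulus of the output frequency times the output weight, divided by the two input weights. We call this quantity the \emph{symbol}. When all three weights are $\jb{\cdot}^s$, the symbol is $\les|\xi|^{1+2s_-}$ on $\Gamma$ and $\sim|n|^{1-s}$ on $\RR$.

\begin{lemma}\label{LEM:tail}
Let $w$ be $(\rho,\g)$-irregular and suppose that
\begin{equation}\label{delta}
\dl:=2\rho-1-2s_--(1-\g)\beta>0 .
\end{equation}
Then, for $J\subset[0,T]$,
\[
\Big\|\int_JF_{\NN_M}(z)\,dt\Big\|_{\HH^s}\les_{T,w}M^{-\dl}|J|^\g\|z\|_{Z^{s,\beta}_T}^2 .
\]
\end{lemma}

\begin{proof}
Cut $J$ into $\lceil|J|M^\beta\rceil$ equal intervals $J'$. On each, $\tn{\PP_Mz}_{\HH^s,J'}\les\|z\|_{Z^{s,\beta}_T}$. By \eqref{res}, Lemma \ref{LEM:tri} applies with $\kappa\les\|\Phi\|_TM^{1+2s_--2\rho}$. Finally, $\sum|J'|^\g\les_TM^{(1-\g)\beta}|J|^\g$.
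\end{proof}

\begin{remark}\label{REM:closed}
Only finitely many resonant triples contribute to a given Fourier coefficient. Hence, under \eqref{delta}, the limit in Definition \ref{DEF:sol} exists uniformly in $t$ and uniformly on bounded subsets of $Z^{s,\beta}_T$. Consider a bounded sequence in $Z^{s,\beta}_T$ of solutions, or of Galerkin solutions with $K\to\infty$. By Arzel\`a--Ascoli, each Fourier coefficient converges uniformly along a common subsequence. The limit then satisfies the identity in Definition \ref{DEF:sol}.
\end{remark}

Suppose that $c$ is of type $\nu<1$ and $s\ge s_\nu$. Then \eqref{delta} holds with $\beta=0$. By \eqref{res}, the $\HH^s$ symbol satisfies \eqref{chi} on all of $\Gamma$ with $\kappa\les\|\Phi\|_T$. Let $X_{t,r}$ be the bilinear map obtained from \eqref{ode} by replacing $e^{\ii\Xi w}$ with $\Phi_{t,r}(\Xi)$. We get
\begin{equation}\label{driver}
\|X_{t,r}\|_{\HH^s\times\HH^s\to\HH^s}\les\|\Phi\|_T|t-r|^\g ,
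\end{equation}
which is the bilinear estimate of \cite{AGT}. For a fixed output frequency, the part of $X$ with $|\xi|>K$ tends to zero in this norm. So, in $\CC^\g([0,T];\HH^s)$, Definition \ref{DEF:sol} is equivalent to the Young differential equation with driver $X$.

In Section \ref{SEC:NU} we use the standard stability of such equations. It follows by iterating the local theory in \cite[Proposition 3.8]{CGLLO}; see also \cite{Gal}.

\begin{lemma}\label{LEM:YDE}
Let $X_{t,r}$ be the increments of a $\g$-H\"older path of bounded bilinear maps on $\HH^s$, and let $y\in\CC^\g(J;\HH^s)$ solve the Young equation with driver $X$. For every $\eps>0$ there is $\eps'>0$ with the following property. If $X'$ is another such driver with $\|X'_{t,r}-X_{t,r}\|\le\eps'|t-r|^\g$, and $\|z_0-y(\min J)\|_{\HH^s}\le\eps'$, then the solution with driver $X'$ and initial value $z_0$ exists on $J$ and is within $\eps$ of $y$ in $\CC^\g(J;\HH^s)$.
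\end{lemma}

\subsection{The uniqueness exponent}

\begin{lemma}\label{LEM:index}
The bounds \eqref{su} hold. For a residual set of $\al\in(0,4)$ we have both $\nu_c=\infty$ and $\su=1-\rho$.
\end{lemma}

\begin{proof}
The function $\Lambda_s$ is bounded if $s\ge1$, or if $c$ is of type $\nu$ and $s\ge s_\nu$. This gives the upper bound.

Given $K\in\N$, Dirichlet's theorem provides $1\le q\le K$ with $\|cq\|_\Z\le1/K$. Then $n=q\lfloor\sqrt{K/q}\rfloor$ satisfies $\frac12\sqrt K\le n\le K$ and $n\|cn\|_\Z\le1$. So $R_s(K)$ grows at least like a power of $K$ when $s<1-\rho$. This gives the lower bound.

Let $U_j$, $j\ge3$, be the set of $c$ for which there is $K\ge j$ with $n\|cn\|_\Z>1/\log\log K$ for all $1\le n\le K$. It is open and contains all quadratic irrationals. If $c\in\bigcap_jU_j$, then $R_{1-\rho}(K)\le(\log\log K)^{\rho/\g}$ for arbitrarily large $K$, so $\su=1-\rho$. The Liouville numbers are also residual, and $\al\mapsto c$ is a homeomorphism of $(0,4)$ onto $(-\infty,\frac12)$.
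\end{proof}

\section{A priori estimates}

In this section $w$ is $(\rho,\g)$-irregular, and $\s>0$ satisfies one of the following hypotheses.
\begin{itemize}
\item[(A)] $c$ is of type $\nu$ and $\s=-s_\nu$.
\item[(B)] $\s<-\se$, and $\s<\frac12$ if $\al<1$.
\end{itemize}
The first inequality in (B) is equivalent to
\begin{equation}\label{B}
2\s+(1-\g)(1+\s)<2\rho-1 .
\end{equation}
Under (A) we have $\s\le\rho-1$. Thus, in both cases,
\begin{equation}\label{room}
\s/\g<2\s<2\rho-1 .
\end{equation}

Fix $B\ge0$. Given $N$, write $x_N=\max(N,|x|)$. An even weight $m$ on $\R$ is \emph{admissible} if $m=N^{-\s}$ on $[-N,N]$ and
\begin{equation}\label{adm}
(y/x)^{-\s}\le m(y)/m(x)\le(y/x)^B\qquad(0<x\le y).
\end{equation}
To the frequency $x$ we attach the time scale
\[
\tau(x)=\begin{cases}
\min\big(1,\max(1,|x|)/N\big)^{\s/\g}&\text{in case (A)},\\[2pt]
\min\big(N^{-\s/\g},\,x_N^{-1-\s}\big)&\text{in case (B)}.
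\end{cases}
\]
In both cases $\tau\le1$, and $\tau(x)\sim\tau(y)$ when $|x|\sim|y|$.

\begin{proposition}\label{PROP:apriori}
There are $\eps_0,C>0$, independent of $N$, $T\ge1$, $w$, the admissible weight $m$ and the truncation $K$, such that every Galerkin solution with $A_T\|z(0)\|_m\le\eps_0$ satisfies
\[
\sup_{[0,T]}\|z\|_m+[z]_{m\tau^\g,[0,T]}\le C\|z(0)\|_m .
\]
\end{proposition}

\begin{proof}
For $0<T'\le T$, put $D=\sup_{[0,T']}\|z\|_m$, $G=[z]_{m\tau^\g,[0,T']}$ and $Q=D+G$. For $E\subset\Z$ and $J\subset[0,T']$, the restriction of $z$ to frequencies in $E$ satisfies
\begin{equation}\label{short}
\tn{\mathbf 1_Ez}_{m,J}\les Q\qquad\text{if }|J|\les\inf_E\tau .
\end{equation}

\smallskip\noindent
\textbf{Step 1: symbol bounds.} All the symbols below are controlled by
\[
\Theta(\xi)=|\xi|\,\frac{\max(m(n),m(k),m(l))^2}{m(n)m(k)m(l)}.
\]
Let $|\xi|\sim M$. Two entries of $\xi$ have size $\sim M$. For the third entry $x$, \eqref{adm} gives $m(x)\les m(M)(M_N/N)^\s$. Also $m(x),m(M)\ges M_N^{-\s}$. Therefore
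\[
\Theta\les MN^{-\s}M_N^{2\s}\ \text{ on }\Gamma,\qquad \Theta\les MM_N^\s\ \text{ on }\RR .
\]
By \eqref{res}, $\Theta$ satisfies \eqref{chi} on $\NN_M$ with $\kappa\les\|\Phi\|_T\kappa_M$, where
\[
\kappa_M:=M^{1-2\rho}N^{-\s}M_N^{2\s}.
\]
On $\RR$ we claim that
\begin{equation}\label{resbd}
\Theta\,|\Phi_{t,r}(\Xi)|\les(1+\|\Phi\|_T)\Big(\frac{|t-r|}{\tau(n)}\Big)^\g\qquad\text{if }|t-r|\les\tau(n).
\end{equation}
In case (A), $\jb\Xi^{-\rho}\les M^{-1-\s}$, so $\Theta\jb\Xi^{-\rho}\les(M_N/M)^\s\sim\tau(n)^{-\g}$. In case (B), $\Theta\les\tau(n)^{-1}$ and $|\Phi_{t,r}|\le|t-r|$. This proves \eqref{resbd}.

Let $\tau_M^+$ and $\tau_M^-$ be the maximum and minimum of $\tau$ on $[-M,M]$. Then
\begin{equation}\label{sums}
\sum_M\kappa_M\tau_M^+(\tau_M^-)^{\g-1}\les1,\qquad
\sum_{M\ge N/C_0}\kappa_M(\tau_M^-)^{\g-1}\les1 .
\end{equation}
Indeed, for $M\ges N$ we have $\kappa_M\sim N^{-\s}M^{1-2\rho+2\s}$. Since $\g>\frac12$, the factor $(\tau_M^-)^{\g-1}$ is at most $N^\s$ in case (A), and is $\les N^\s+M^{(1-\g)(1+\s)}$ in case (B). So the second sum, and the part $M>N$ of the first, are bounded by \eqref{B} and \eqref{room}. For $M\le N$ we have $\kappa_M=N^\s M^{1-2\rho}$ and, in both cases, $\tau_M^+(\tau_M^-)^{\g-1}\le N^{-\s}M^{\s/\g}$. These terms are summable by \eqref{room}.

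\smallskip\noindent
\textbf{Step 2: time regularity.} Let $J=[r,t]\subset[0,T']$ and $h=t-r$. We estimate $\|z(t)-z(r)\|_{m\tau^\g}$. The frequencies with $\tau(x)\le h$ contribute at most $2Dh^\g$. For the other frequencies we use the equation, whose symbol is $\les\tau(x)^\g\Theta$.

If a resonant triple has such an output frequency, then $\tau\ges h$ at all three of its entries. By \eqref{short}, \eqref{resbd} and Lemma \ref{LEM:tri}, the resonant triples contribute $\les A_Th^\g Q^2$.

The block $\NN_M$ contributes only if $h<\tau_M^+$. Cut $J$ into $\lceil h/\tau_M^-\rceil\le2\tau_M^+/\tau_M^-$ equal intervals, and apply \eqref{short} and Lemma \ref{LEM:tri} on each. The contribution of the block is
\[
\les A_T\,\kappa_M(\tau_M^+)^\g\,(\tau_M^+/\tau_M^-)^{1-\g}h^\g Q^2 .
\]
Summing with \eqref{sums}, we obtain
\begin{equation}\label{G}
G\le2D+CA_TQ^2 .
\end{equation}

\smallskip\noindent
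\textbf{Step 3: the energy.} Let $q=m^2$ and let $p$ be an even weight. By \eqref{ode}, the quantity $\mathcal E=\sum p(n)|a_n|^2+\sum q(k)|b_k|^2$ satisfies
\begin{equation}\label{energy}
\dot{\mathcal E}=-\ii\sum_{|\xi|\le K}\psi(\xi)e^{\ii\Xi w}a_nb_kb_l,\qquad\psi(\xi)=np(n)+kq(k)+lq(l).
\end{equation}
In case (A), take $p=q$. In case (B), take
\[
p(n)=-\frac{kq(k)+lq(l)}n\qquad\text{if }(n,k,l)\in\RR\text{ for some }k,l,
\]
and $p(n)=q(n)$ otherwise. This is well defined because $n$ determines $\{k,l\}$, and it gives $\psi=0$ on $\RR$.

We check that $p\sim q$. The upper bound is clear. If $\al>1$, then $-k/n$ and $-l/n$ are positive with sum $1$, so $p(n)$ is a convex combination of $q(k)$ and $q(l)$. If $\al<1$, we may assume $n,k>0$ and $l=-(n+k)$. Then \eqref{adm} and $\s<\frac12$ give
\[
p(n)=\frac{(n+k)q(n+k)-kq(k)}n\ge\frac{kq(k)}n\Big(\big(1+\tfrac nk\big)^{1-2\s}-1\Big)\ges q(n).
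\]

Thus, in both cases, $\mathcal E\sim\|z\|_m^2$ and $|\psi|\les\Theta\,m(n)m(k)m(l)$. Also $\psi=0$ for $|\xi|\le N/C_0$, because $p$ and $q$ both equal $N^{-2\s}$ there.

Integrate \eqref{energy} over $[0,t]$. For $\NN_M$ we use $\lceil T/\tau_M^-\rceil$ equal intervals, and Lemma \ref{LEM:tri} gives the bound $A_T\kappa_M(\tau_M^-)^{\g-1}Q^3$. Resonant triples occur only in case (A), with $|\xi|>N$, so that $\tau\sim1$ at all their entries. For them we use $\lceil T\rceil$ equal intervals and \eqref{resbd}, and obtain the bound $A_TQ^3$. By \eqref{sums},
\begin{equation}\label{D}
D^2\les\|z(0)\|_m^2+A_TQ^3 .
\end{equation}

By \eqref{G} and \eqref{D}, we have $Q\le C\|z(0)\|_m$ as long as $A_TQ$ is below a small constant. A Galerkin solution is $C^1$ in time, so $Q$ is continuous in $T'$ and tends to $\|z(0)\|_m$ as $T'\to0$. A continuity argument completes the proof.
\end{proof}

\section{Global well-posedness}

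\subsection{Difference estimates}

\begin{proposition}\label{PROP:diff}
Let $w$ be $(\rho,\g)$-irregular and assume \eqref{delta}. Let $z,z'$ be solutions with norm at most $Q$ in $Z^{s,\beta}_T$. Then, for all $L\ge C_0$,
\[
\sup_{[0,T]}\|\PP_L(z-z')\|_{\HH^s}\le e^{C(1+R_s(L^4))}\big(\|z(0)-z'(0)\|_{\HH^s}+L^{-\dl}\big),
\]
where $C$ depends on $Q,T,w$ but not on $L$.
\end{proposition}

\begin{proof}
All constants may depend on $Q,T,w$. Let $R=1+R_s(L^4)$, and let $J\subset[0,T]$ have length at most $\eps/R$, where $\eps$ is small. Whichever term realizes the minimum in the definition of $\Lambda_s(|n|)$, we have
\begin{equation}\label{rate}
|n|^{1-s}|\Phi_{t,r}(\Xi)|\les R^\g|t-r|^\g\qquad(\xi\in\RR,\ |n|\le L^4,\ r,t\in J).
\end{equation}
For the first term this follows from $|\Phi_{t,r}|\le|t-r|$ and $R|t-r|\le1$. For the second it follows from \eqref{res}.

We first improve the time regularity of $z$. Put $h(K)=\tn{\PP_Kz}_{\HH^s,J}$, so that $h(K)\les K^{\g\beta}$. We bound the nonresonant terms in the equation by Lemma \ref{LEM:tail}, and the resonant terms by \eqref{rate} and Lemma \ref{LEM:tri}. This yields
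\[
h(K)\le C+C\eps^\g h(C_0K)\qquad(1\le K\le L^3).
\]
Iterating $j=\lfloor\log L/\log C_0\rfloor$ times, we find
\begin{equation}\label{hK}
h(C_0L^2)\les1+(C\eps^\g)^jL^{4\g\beta}\les1,
\end{equation}
provided that $\eps$ is small, independently of $L$. The same holds for $z'$.

Now measure $y=z-z'$ with the weight
\[
m(x)=\jb x^s\max(1,|x|/L)^{-B},\qquad B=\max\big(\g\beta,\,2(1-s)+\dl\big).
\]
Then $\tn y_{m,J}<\infty$. For $[r,t]\subset J$, we split the equation for $y(t)-y(r)$ into four parts.
\begin{itemize}
\item The blocks $\NN_M$ with $M>L$ contribute $\les L^{-\dl}|t-r|^\g$, by Lemma \ref{LEM:tail} applied to $z$ and to $z'$.
\item The resonant triples with $|n|>L^2$ contribute $\les L^{-\dl}|t-r|$. Indeed, with both inputs in $\HH^s$, the symbol is $\les|n|^{1-s-B/2}\le L^{-\dl}$, and the last claim of Lemma \ref{LEM:tri} applies.
\item The blocks $\NN_M$ with $M\le L$ contribute $\les|t-r|^\g\tn y_{m,J}$. This follows from bilinearity, \eqref{hK} and Lemma \ref{LEM:tri}, since $m=\jb\cdot^s$ at all the frequencies involved.
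\item The resonant triples with $|n|\le L^2$ contribute $\les R^\g|t-r|^\g\tn y_{m,J}$. Here we measure $y$ with $m$ and the other input in $\HH^s$. The symbol is $\sim|n|^{1-s}$, and we use \eqref{rate} and \eqref{hK}.
\end{itemize}
Hence
\[
\tn y_{m,J}\le\|y(\min J)\|_m+C\eps^\g\tn y_{m,J}+CL^{-\dl}.
\]
We absorb the middle term and iterate over $O(R)$ intervals.
\end{proof}

\subsection{Proof of Theorem \ref{THM:1}}

If $s_\nu<0$, we use (A). Otherwise we use (B) with a small $\s$, which is possible because $\se<0$. In either case $s\ge-\s$, and the weight
\begin{equation}\label{weight}
m(x)=N^{-\s}(x_N/N)^s
\end{equation}
is admissible. It satisfies
\begin{equation}\label{compare}
N^{-\s-s_+}\|z\|_{\HH^s}\les\|z\|_m\les N^{-\s+s_-}\|z\|_{\HH^s}.
\end{equation}
If $s>-\s$, we get $A_T\|z_0\|_m<\eps_0$ with $N\sim(1+A_T\|z_0\|_{\HH^s})^{1/(\s-s_-)}$. If $s=-\s$, then $m(x)=x_N^{-\s}$, and $\|z_0\|_m\to0$ as $N\to\infty$ by dominated convergence. In both cases one value of $N$ serves a neighborhood of $z_0$. By Proposition \ref{PROP:apriori}, the Galerkin solutions issuing from this neighborhood satisfy $\sup_{[0,T]}\|z\|_{\HH^s}\le D$ for some $D$.

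By Lemma \ref{LEM:tri} and the symbol bound leading to \eqref{driver},
\[
[z]_{\HH^s,J}\les\|\Phi\|_TD\big(D+|J|^\g[z]_{\HH^s,J}\big).
\]
On short intervals the last term can be absorbed. So the Galerkin solutions are bounded in $\CC^\g([0,T];\HH^s)=Z^{s,0}_T$. Remark \ref{REM:closed} and Fatou's lemma give a solution obeying the same bounds. For $s_\nu<s<0$, \eqref{compare} and our choice of $N$ give \eqref{poly}.

Finally, $R_s$ is bounded. Letting $L\to\infty$ in Proposition \ref{PROP:diff} with $\beta=0$ gives uniqueness and the local Lipschitz bound. \qed

\subsection{Proof of Theorem \ref{THM:2}}

Choose $\s>s_-$ satisfying (B). With $\beta=1-\se$, the exponent in \eqref{delta} is $\dl=2(-\se-s_-)>0$.

Let $\mathcal K\subset\HH^s$ be compact. There is a nondecreasing function $\varphi\ge1$ tending to infinity, with $\varphi(y)/\varphi(x)\le y/x$ for $0<x\le y$, such that $\mathcal K$ is bounded for the weight $\jb x^s\varphi(|x|)$. Multiply \eqref{weight} by $\varphi(x_N)/\varphi(N)$. The new weight $m$ is admissible with $B=s_++1$, and $\sup_{\mathcal K}\|z_0\|_m\les N^{s_--\s}$. So Proposition \ref{PROP:apriori} applies for large $N$.

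Since $\tau(x)\ges_N\jb x^{-\beta}$, the Galerkin solutions with data in $\mathcal K$ are bounded in $Z^{s,\beta}_T$. Since $\varphi\to\infty$, their high-frequency tails in $\HH^s$ are uniformly small. They therefore form a precompact subset of $C([0,T];\HH^s)$. Remark \ref{REM:closed} and a diagonal argument in $T$ prove (i).

If $s>\su$, then $R_s(L^4)=o(\log L)$ along a sequence of dyadic $L\to\infty$. Along it $e^{CR_s(L^4)}L^{-\dl}\to0$, so Proposition \ref{PROP:diff} gives uniqueness. Uniqueness and the compactness above give convergence of the Galerkin solutions. They also give continuous dependence, on taking for $\mathcal K$ a convergent sequence of data together with its limit. \qed

\section{Non-uniqueness}\label{SEC:NU}

Fix $\nu_c<\nu<1$. By \eqref{su}, it suffices to prove Theorem \ref{THM:3} for $\frac12-\rho<s<\su$. Then $s<1$, and \eqref{delta} holds with $\beta=0$. Fix $s<s'<s''<\su$, and set $\theta=\frac12(s''-s')$. Fix also an integer
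\[
P>\max\big(\tfrac3{1-\nu},\,|s'|+10\big).
\]

We first build a cascade in which one triple is active at a time. We then embed it in an averaged system, where $e^{\ii\Xi w(t)}$ is replaced by the Fourier transform of a probability density. Finally, we approximate that system by an actual modulation.

\subsection{The cascade}

Since $s''<\su$, we have $R_{s''}(K)\ges\log K$ for all large $K$. Define the parent of an integer $n\ge2$ to be a maximizer $n'$ of $\Lambda_{s''}$ on $[1,n^{1/P^2}]$. Then $\Lambda_{s''}(n')\ges\log n$ for large $n$, so each integer has finitely many children. K\"onig's lemma gives an infinite sequence with
\begin{equation}\label{chain}
n_{j+1}\ge n_j^{P^2},\qquad\log n_{j+1}\les\Lambda_{s''}(n_j).
\end{equation}
By discarding initial terms, we take $n_1$ as large as needed below.

Let $k_j$ be the integer nearest to $-cn_j$, and put $l_j=-n_j-k_j$. For $j\ge2$, put $p_j=n_j^P$ and
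\[
\xi_j=(n_j,k_j,l_j),\qquad\xi_j'=(-p_j-k_j,\,p_j,\,k_j),\qquad\xi_j''=(-p_j-k_{j-1},\,p_j,\,k_{j-1}).
\]
The modes of a triple $(n,k,l)$ are $a_n,b_k,b_l$, and its \emph{copies} are $\pm(n,k,l)$ and $\pm(n,l,k)$. We call the modes of the above triples, and their conjugates, \emph{marked}. The \emph{pump} of $\xi_j$ is its mode of largest frequency in modulus. It is $a_{n_j}$ if $\al>1$ and $b_{l_j}$ if $\al<1$, and it is never $b_{k_j}$.

Let $z^0\in\HH^s$ be the following state. For $j\ge2$, the pump of $\xi_j$ equals $n_j^{-s'}$, and the $a$-modes of $\xi_j'$ and $\xi''_j$ equal $p_j^{-2}$. Apart from the conjugates of these, all other modes vanish.

Keep in \eqref{ode} only the copies of one of these triples, and replace its coefficient $e^{\ii\Xi w}$ by a \emph{control} $g(t)$, with $\bar g$ for the opposite triple. Its modes $\zeta_1,\zeta_2,\zeta_3$, of frequencies $m_1,m_2,m_3$, then satisfy
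\begin{equation}\label{3wave}
\dot{\bar\zeta}_1=-\ii m_1g\zeta_2\zeta_3,\qquad
\dot{\bar\zeta}_2=-\ii m_2g\zeta_1\zeta_3,\qquad
\dot{\bar\zeta}_3=-\ii m_3g\zeta_1\zeta_2 .
\end{equation}
The state $z^0$ is stationary for each such system, since only one of the three modes is nonzero.

\begin{lemma}\label{LEM:cascade}
List the triples as $(\xi^1,\xi^2,\dots)=(\xi_2'',\xi_2',\xi_2,\xi_3'',\xi_3',\xi_3,\dots)$, and put $\Xi_i=\Xi(\xi^i)$. There are times $T=t_0>t_1>\cdots\to0$ and smooth controls $g_i$ on $J_i=[t_i,t_{i-1}]$, with $|g_i|\le\frac14$ and
\begin{equation}\label{cost}
|J_i|+\jb{\Xi_i}^\rho\sup_{r\ne t\in J_i}|t-r|^{-\g}\Big|\int_r^tg_i\Big|\les2^{-i},
\end{equation}
for which the following holds. There is a Lipschitz path $z^1:[0,T]\to\HH^s$, with $z^1(0)=z^0\ne z^1(T)$, which on $J_i$ solves \eqref{3wave} for $(\xi^i,g_i)$, all other modes being constant.
\end{lemma}

\begin{proof}
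In forward time, round $j$ uses $\xi_j$, then $\xi_j'$, then $\xi_j''$, and is followed by round $j-1$. It starts from a small seed $b_{k_j}=x_j>0$, amplifies it until $|b_{k_j}|=n_j^{-P}$, and then creates the next seed. We describe the two transfer stages first, since they determine the seeds.

\smallskip\noindent
\textbf{Transfer.} Run $\xi_j'$ and then $\xi_j''$, each for time $p_j^{-1}$, with a constant control of modulus $\eps=p_j^{-3\rho-3}$. Let $\zeta_1$ be the $a$-mode. Let $(\zeta_2,\zeta_3)$ be $(b_{k_j},b_{p_j})$ in the first stage and $(b_{p_j},b_{k_{j-1}})$ in the second.

Initially $\zeta_3=0$ and $|\zeta_1|,|\zeta_2|\le1$. So $\zeta_1$ and $\zeta_2$ change by a relative amount $O(\eps^2)$, and at the end $|\zeta_3|\sim\eps|m_3|p_j^{-1}|\zeta_1\zeta_2|$. This final modulus depends only on the initial moduli. We choose the phase of the control so that $\zeta_3$ ends up positive. Starting from $|b_{k_j}|=n_j^{-P}$, we thus obtain a seed with
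\begin{equation}\label{seed}
p_j^{-C}\le x_{j-1}\le p_j^{-1},
\end{equation}
which does not depend on the earlier rounds. Since $|\Xi|\les p_j^3$, the left-hand side of \eqref{cost} is $\les p_j^{-1}$ for these stages.

\smallskip\noindent
\textbf{Amplification.} For $\xi_j$, let $\zeta_1$ be the pump and $\zeta_2=b_{k_j}$. Measure time from the start of the stage, when $(\zeta_1,\zeta_2,\zeta_3)=(n_j^{-s'},x_j,0)$. Take $g=\ii\eps e^{-\ii\omega t}$, where
\[
\omega=n_j^\theta\log n_{j+1},\qquad\eps=\omega\,n_j^{s'}|m_2m_3|^{-1/2}\sim\omega\,n_j^{s'-1}.
\]
By \eqref{chain}, $\omega\les n_j^\theta\Lambda_{s''}(n_j)$. The two terms in the definition of $\Lambda_{s''}$ give, respectively,
\[
\eps\les n_j^{-\theta},\qquad
|t-r|^{-\g}\Big|\int_r^tg\Big|\les\eps\omega^{\g-1}\les n_j^{-\theta}\jb{\Xi(\xi_j)}^{-\rho}.
\]

The frequencies $m_2,m_3$ have a common sign $\varsigma$, and $m_1$ has the opposite sign. Put $V=e^{-\ii\omega t}\zeta_1\zeta_2\zeta_3$. From \eqref{3wave},
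\[
\tfrac d{dt}|\zeta_h|^2=2\eps m_h\re V,\qquad
\dot V=-\ii\omega V+\eps\big(m_1|\zeta_2\zeta_3|^2+m_2|\zeta_1\zeta_3|^2+m_3|\zeta_1\zeta_2|^2\big).
\]
Hence, with $y=|\zeta_3|^2/|m_3|$, $\eta=x_j^2/|m_2|$ and $Y=n_j^{-2s'}/|m_1|$,
\[
|\zeta_1|^2=|m_1|(Y-y),\qquad|\zeta_2|^2=|m_2|(y+\eta),\qquad\im V=-\frac{\varsigma\omega y}{2\eps}.
\]
Differentiating $\dot y=2\varsigma\eps\re V$ and using $\eps^2|m_1m_2m_3|Y=\omega^2$, we get
\[
\ddot y=-\omega^2y+\frac{2\omega^2}Y\big[(2y+\eta)(Y-y)-y(y+\eta)\big].
\]
While $|\zeta_2|\le n_j^{-P}$, we have $y\le Y/4$, and the bracket is at least $(2y+\eta)Y/2$. So $\ddot y\ge\omega^2(y+\eta)$. Since $y(0)=\dot y(0)=0$, this gives $y+\eta\ge\eta\cosh\omega t$. By \eqref{seed}, $|\zeta_2|$ starts below $n_j^{-P}$ and reaches that value in a time $\les\omega^{-1}\log n_{j+1}=n_j^{-\theta}$. We end the stage at the first such time.

\smallskip
The numbers $n_j$ grow at least doubly exponentially, so \eqref{cost} holds and the total time $T$ is finite. On every stage the speed in $\HH^1$ is at most $1$, by \eqref{3wave} and the choice of $P$. Each mode keeps its value in $z^0$ for small $t$. Thus the path is Lipschitz and starts at $z^0$. At time $T$ we have $b_{k_1}=x_1\ne0$, whereas this mode vanishes in $z^0$.
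\end{proof}

\subsection{The averaged system}

Since $w$ must be continuous at $t=0$, its oscillation on $J_i$ must tend to zero. This prevents us from suppressing the interactions among low frequencies, so on $J_i$ we keep all the triples with $|\xi|\le i$. As $n_1$ is large, every entry of $\xi^i,\xi^{i+1},\dots$ has modulus greater than $i+1$.

Call a mode \emph{occupied} at stage $i$ if it is marked or if its frequency has modulus at most $i$. Let $\Gamma_i$ be the set of $\xi\in\Gamma$ with $|\xi|>i$ such that at least two of $a_n,b_k,b_l$, counted with multiplicity, are occupied. The next lemma separates $\xi^i$ from the other triples in $\Gamma_i$.

\begin{lemma}\label{LEM:sep}
If $\xi\in\Gamma_i$ is not a copy of $\xi^i$, then $\Xi(\xi)\ne\pm\Xi_i$. Moreover, the set
\[
E_i=\{\Xi(\xi),\ \Xi(\xi)+\Xi_i,\ \Xi(\xi)-\Xi_i:\ \xi\in\Gamma_i\}\setminus\{0\}
\]
satisfies $\sum_{\ld\in E_i}|\ld|^{-1}<\infty$, and this sum tends to $0$ as $i\to\infty$.
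\end{lemma}

\begin{proof}
Since $c$ is of type $\nu$, we have $|\xi|^{1-\nu}\les|\Xi|\les|\xi|^3$ on $\Gamma$. We claim that $\sum_\Gamma|\Xi|^{-1}<\infty$. The block $\NN_M$ contributes $\les M^{-1}\log(2M)$. The points $cn$, $|n|\le M$, are $\ges M^{-1-\nu}$ apart modulo $1$, so the resonant triples with $|n|\sim M$ contribute $\les M^{\nu-1}\log(2M)$. This proves the claim.

If $|\Xi(\xi)/\Xi_i|\notin[\frac12,2]$, or if $\xi$ is a copy of $\xi^i$, then the elements of $E_i$ coming from $\xi$ have modulus at least $|\Xi(\xi)|/2$. Their total contribution is $\les\sum_{|\xi|>i}|\Xi|^{-1}$, which tends to $0$.

It remains to consider $\xi\in\Gamma_i$ with $|\Xi(\xi)|\sim|\Xi_i|$. As two modes of $\xi$ are occupied, either $|\xi|\le2i$ or $|\xi|$ is comparable to one of the scales $n_1,n_2,p_2,n_3,p_3,\dots$. The first case is excluded because $i^3\ll|\Xi_i|$. Each scale is at least the $P$-th power of the preceding one, and $P(1-\nu)>3$. So $\xi$ has the same scale as $\xi^i$.

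\smallskip\noindent
\textbf{Case 1: $\xi^i=\xi_j$.} Since $\Lambda_{s''}(n_j)\ges1$ and $1-s''<2\rho$, we have $|\Xi_i|\les n_j^{(1-s'')/\rho}\ll n_j^2$. By \eqref{res}, $\xi$ is resonant. Its occupied modes are therefore among $a_{\pm n_j},b_{\pm k_j},b_{\pm l_j}$. If $n=\pm n_j$, then $\xi$ is a copy of $\xi_j$. Otherwise $k,l\in\{\pm k_j,\pm l_j\}$. On $\RR$, the ratio $k/l$ or its inverse equals $\frac c{1-c}+O(|n|^{-1})$, and $0<|\frac c{1-c}|<1$. This forces $\{k,l\}=\pm\{k_j,l_j\}$. So only copies of $\xi^i$ occur.

\smallskip\noindent
\textbf{Case 2: $\xi^i=(-p-x_0,p,x_0)$}, with $p=p_j$ and $x_0\in\{k_j,k_{j-1}\}$. Here
\[
\Xi_i=(\al-1)p^3-3x_0p^2+O(n_j^2p).
\]
The occupied modes of frequency $O(p)$ are $b_{\pm p}$, $a_{\pm(p+k_j)}$, $a_{\pm(p+k_{j-1})}$, and modes of frequency $O(n_j)$. So there are $O(n_j)$ triples to consider. It suffices to show that $|\Xi(\xi)\pm\Xi_i|\ges p^2$ unless $\xi$ is a copy of $\xi^i$. Triples with $n=O(n_j)$ have $|\Xi|\ll p^3$ and do not occur. Up to copies, three types remain.

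(a) $\xi=(-2p,p,p)$. Then $\Xi=(2\al-8)p^3$. For $0<\al<4$, we have $|2\al-8|=|\al-1|$ only if $\al=3$. In that case $c=\frac13$, which is excluded by $\nu_c<1$.

(b) $\xi=(p+x,p,-2p-x)$ with $x=O(n_j)$. Then
\[
\Xi=(1-7\al)p^3+3(1-4\al)xp^2+O(n_j^2p).
\]
We have $|1-7\al|=|\al-1|$ only if $\al=\frac14$. In that case the $p^2$ term vanishes, while that of $\Xi_i$ does not.

(c) $\xi=(-p-x,p+x-h,h)$ with $x,h=O(n_j)$. Then $|\Xi+\Xi_i|\sim p^3$ and
\[
\Xi-\Xi_i=-3\Delta p^2+O(n_j^2p),\qquad\Delta=(1-\al)x+\al h-x_0 .
\]
If $h=x$ or $x=x_0$, then $|\Delta|\ge\min(1,\al)$ unless $\xi=\xi^i$. Otherwise $b_{p+x-h}$ is not occupied, so $\{x,x_0\}=\{k_j,k_{j-1}\}$ and $b_h$ is occupied. If $h=O(n_{j-1})$, then $|\Delta|\sim n_j$. If $h\in\{\pm k_j,\pm l_j\}$, then $\Delta=\ld n_j+\ld'k_{j-1}+O(1)$. Here $\ld$ lies in a finite set depending only on $\al$, and $\ld'\in\{-1,1-\al\}$. Whether or not $\ld=0$, we get $|\Delta|\ges n_{j-1}$.
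\end{proof}

Fix a smooth probability density with support $[-1,1]$, and rescale it to $[-\frac1i,\frac1i]$. Convolve it with the uniform distributions on $[-\pi/|\ld|,\pi/|\ld|]$ for all $\ld\in E_i$. By Lemma \ref{LEM:sep}, the result is a smooth probability density $\mu_i$ whose support is an interval $[-\dl_i,\dl_i]$, with $\dl_i\to0$. With the convention $\ft\mu(\ld)=\int e^{\ii\ld x}\mu(x)dx$,
\begin{equation}\label{mu}
\ft\mu_i=0\ \text{ on }E_i,\qquad|\ft\mu_i(\ld)|\les i^\rho\jb\ld^{-\rho}.
\end{equation}
For $t\in J_i$, define $f_i(t,x)=\mu_i(x)\big(1+2\re(g_i(t)e^{-\ii\Xi_ix})\big)$. Then
\begin{equation}\label{fi}
\ft f_i(t,\ld)=\ft\mu_i(\ld)+g_i(t)\ft\mu_i(\ld-\Xi_i)+\bar g_i(t)\ft\mu_i(\ld+\Xi_i).
\end{equation}
Since $\pm\Xi_i,\pm2\Xi_i\in E_i$ and $|g_i|\le\frac14$, the function $f_i(t,\cdot)$ is a probability density with the same support as $\mu_i$, and $\ft f_i(t,\Xi_i)=g_i(t)$. Also $\ft f_i(t,\Xi(\xi))=0$ for every $\xi\in\Gamma_i$ that is not a copy of $\xi^i$.

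The \emph{averaged system} on $J_i$ is \eqref{ode} with $\ft f_i(t,\Xi)$ in place of $e^{\ii\Xi w(t)}$. On states carried by the occupied modes, it splits into two independent systems. One is \eqref{3wave} for $(\xi^i,g_i)$. The other is the system formed by the triples with $|\xi|\le i$, which conserves $\|\PP_iz\|_{\HH^0}$.

We define a continuous path $y^0$ backward in time from $y^0(T)=z^0$. On $J_i$, let $\PP_iy^0$ solve the low-frequency system, and let the remaining modes equal those of $z^0$. Put
\[
y^1=y^0+z^1-z^0 .
\]
On $J_i$ we have $\PP_i(z^1-z^0)=0$, so both $y^0$ and $y^1$ solve the averaged system. By induction, $\|\PP_iy^0\|_{\HH^0}=\|\PP_iz^0\|_{\HH^0}\les i^{|s|}$ on $J_i$. Since $|\ft f_i|\le1$, the speed of $y^0$ in $\HH^s$ is $\les i^C$ there. By \eqref{cost}, the $\g$-H\"older seminorms of $y^0$ on the intervals $J_i$ are summable. Therefore
\begin{equation}\label{two}
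y^0,y^1\in\CC^\g([0,T];\HH^s),\qquad y^0(0)=y^1(0),\qquad y^0(T)\ne y^1(T).
\end{equation}

\subsection{Construction of the modulation}

There are $(q,\g)$-irregular paths for every $q$. To obtain one, take a fractional Brownian path of small Hurst index, and interpolate its bound with $|\Phi_{t,r}|\le|t-r|$, with weights $2(1-\g)$ and $2\g-1$. The next lemma is a quantitative form of the classical approximation of Young measures by oscillating functions.

\begin{lemma}\label{LEM:real}
Let $f\in C^\infty(J\times\R)$, where each $f(t,\cdot)$ is a probability density with support $[-\dl_*,\dl_*]$. For every $q\in\N$ and $\eta>0$ there is a continuous $w:J\to[-\dl_*,\dl_*]$, vanishing at both endpoints, such that
\[
\Big|\int_r^t\big(e^{\ii\ld w(t')}-\ft f(t',\ld)\big)dt'\Big|\le\eta\jb\ld^{-q}|t-r|^\g\qquad(\ld\in\R,\ r,t\in J).
\]
\end{lemma}

\begin{proof}
The distribution function $U_t$ of $f(t,\cdot)$ is a homeomorphism of $[-\dl_*,\dl_*]$ onto $[0,1]$. Set $\phi_t(\vartheta)=U_t^{-1}(|\vartheta|/\pi)$ for $|\vartheta|\le\pi$, and extend it $2\pi$-periodically. This function is jointly continuous. The Fourier coefficients of $\vartheta\mapsto e^{\ii\ld\phi_t(\vartheta)}$ are
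\[
c_j(t,\ld)=\int e^{\ii\ld x}\cos(\pi jU_t(x))f(t,x)\,dx .
\]
Thus $c_0=\ft f$. For $j\ne0$, integration by parts gives $|c_j|+|\dt c_j|\les|j|^{q+1}\jb\ld^{-q}$.

Let $W$ be $(q+4,\g)$-irregular, and put $w(t)=\phi_t(LW(t)+\vartheta(t))$. Here $\vartheta:J\to[0,2\pi]$ is affine and is chosen so that $w$ vanishes at the endpoints. For $j\ne0$, integration by parts in time gives
\[
\Big|\int_r^tc_je^{\ii j\vartheta}e^{\ii jLW}dt'\Big|\les|j|^{q+2}\jb\ld^{-q}|jL|^{-q-4}|t-r|^\g ,
\]
with a constant independent of $L$. We sum over $j\ne0$ and take $L$ large. Termwise integration is justified by Fej\'er's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{THM:3}}

Fix an integer $q\ge\rho$ with $s\ge1-q(1-\nu)$. Let $w_i$ be given by Lemma \ref{LEM:real} for $f_i$, with a parameter $\eta_i\le2^{-i}$ to be chosen. The proof of \eqref{driver} uses only the size of the coefficients. Applied with $q$ in place of $\rho$, it shows that the driver of the averaged system on $J_i$ is bounded on $\HH^s$. It also shows that the driver of $w_i$ differs from it by $O(\eta_i)|t-r|^\g$.

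Put $\eps_0=\frac13\|y^0(T)-y^1(T)\|_{\HH^s}$. Using Lemma \ref{LEM:YDE}, choose $\eps_i,\eta_i\in(0,2^{-i}]$ successively for $i=1,2,\dots$ with the following property. For $e\in\{0,1\}$, a solution with modulation $w_i$ that starts within $\eps_i$ of $y^e(t_i)$ exists on $J_i$ and is within $\eps_{i-1}$ of $y^e$ in $\CC^\g(J_i;\HH^s)$.

Let $w=w_i$ on $J_i$ and $w(0)=0$. This path is continuous because $\dl_i\to0$. By \eqref{cost}, \eqref{mu}, \eqref{fi} and $\jb\ld\les\jb{\Xi_i}\jb{\ld\pm\Xi_i}$,
\[
\jb\ld^\rho|\Phi_{t,r}(\ld)|\les\big(\eta_i+i^\rho2^{-(1-\g)i}\big)|t-r|^\g\qquad(r,t\in J_i).
\]
These constants are summable in $i$, so $\|\Phi\|_T<\infty$. We continue $w$ beyond $T$ by any $(\rho,\g)$-irregular path.

For $I\in\N$, solve forward from $y^e(t_I)$ at time $t_I$. By our choices, the solution exists up to time $T$ and is within $\eps_{i-1}$ of $y^e$ in $\CC^\g(J_i;\HH^s)$ for every $i\le I$. Let $I\to\infty$ along a subsequence. Remark \ref{REM:closed} and Fatou's lemma give a path $\tilde z^e$ on $(0,T]$ which solves the equation on every $[r,T]$, $r>0$, and satisfies
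\[
\|\tilde z^e-y^e\|_{\CC^\g(J_i;\HH^s)}\le\eps_{i-1}\qquad(i\ge1).
\]
Since $\sum\eps_i<\infty$, it extends to an element of $\CC^\g([0,T];\HH^s)$ with $\tilde z^e(0)=y^e(0)$. The uniformity in Remark \ref{REM:closed} lets us send $r\to0$, so $\tilde z^e$ is a solution on $[0,T]$. By \eqref{two} and the choice of $\eps_0$, the solutions $\tilde z^0$ and $\tilde z^1$ agree at time $0$ and differ at time $T$. \qed

\begin{thebibliography}{99}

\bibitem{AGT} T.~Arthur, D.~Greco, K.~Tsugawa, \emph{Diophantine conditions in well-posedness theory for a coupled modulated Korteweg-de Vries system}, arXiv:2607.12553.

\bibitem{CG16} R.~Catellier, M.~Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016).

\bibitem{CG1} K.~Chouk, M.~Gubinelli, \emph{Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 40 (2015).

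\bibitem{CGLLO} K.~Chouk, M.~Gubinelli, G.~Li, J.~Li, T.~Oh, \emph{Nonlinear PDEs with modulated dispersion II: Korteweg-de Vries equation}, arXiv:1406.7675.

\bibitem{CP} M.~Coiculescu, S.~Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. 16 (2003).

\bibitem{Gal} L.~Galeati, \emph{Nonlinear Young differential equations: a review}, J. Dynam. Differential Equations 35 (2023).

\bibitem{GGLO} D.~Greco, M.~Gubinelli, S.~Liu, T.~Oh, \emph{Refined global well-posedness for the periodic modulated Korteweg-de Vries equation}, arXiv:2607.09023.

\bibitem{GLLO} M.~Gubinelli, G.~Li, J.~Li, T.~Oh, \emph{Nonlinear PDEs with modulated dispersion IV: normal form approach and unconditional uniqueness}, arXiv:2505.24270.

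\bibitem{IKT} A.~Ionescu, C.~Kenig, D.~Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. 173 (2008).

\bibitem{KT} H.~Koch, D.~Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007).

\bibitem{Lor} E.~N.~Lorenz, \emph{The predictability of a flow which possesses many scales of motion}, Tellus 21 (1969).

\bibitem{MB} A.~Majda, J.~Biello, \emph{The nonlinear interaction of barotropic and equatorial baroclinic Rossby waves}, J. Atmospheric Sci. 60 (2003).

\bibitem{MR} J.~M.~Manley, H.~E.~Rowe, \emph{Some general properties of nonlinear elements. Part I. General energy relations}, Proc. IRE 44 (1956).

\bibitem{Oh1} T.~Oh, \emph{Diophantine conditions in well-posedness theory of coupled KdV-type systems: local theory}, Int. Math. Res. Not. (2009), 3516--3556.

\bibitem{Oh2} T.~Oh, \emph{Diophantine conditions in global well-posedness for coupled KdV-type systems}, Electron. J. Differential Equations (2009).

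\bibitem{Rob} T.~Robert, \emph{Regularization by noise for some strongly non-resonant modulated dispersive PDEs}, arXiv:2410.23051.

\bibitem{WY} K.~Wang, X.~Yang, \emph{Global well-posedness of the periodic Majda-Biello systems in the resonant case}, arXiv:2610.22260.

\bibitem{Yang} X.~Yang, \emph{Global well-posedness of the Majda-Biello system in the resonant case on the real line}, arXiv:2507.17565.

\bibitem{Young} L.~C.~Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).

\bibitem{Yud} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. 3 (1963).

\end{thebibliography}

\end{document}
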